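# Locally complete pluripolar sets are complete pluripolar

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a set which is locally the exact pole set of a plurisubharmonic function is globally such a set. This holds on every Stein space and, with $\omega$-plurisubharmonic functions, on every compact complex manifold. Colţoiu proved the Stein case for closed sets. We also answer negatively the question whether a $G_\delta$ set equal to its pluripolar hull must be complete pluripolar, and we give a correct criterion. On compact manifolds the criterion can be stated using the extremal function of Chen and Ma, with the evaluation point replaced by a compact set.

## 1. Problems and results

Complex spaces are reduced and second countable. On a singular space, a function is plurisubharmonic (psh), strictly psh, or smooth if it is locally the restriction of such a function under an embedding in some $\mathbb C^N$. A function is *quasi-psh* if it is locally the sum of a psh and a smooth function. On a compact manifold with Hermitian form $\omega$, it is *$\omega$-psh* if also $dd^cu+\omega\ge0$.

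Write $P(u)=\{u=-\infty\}$. A set $E\subset X$ is *complete pluripolar* if $E=P(u)$ for a psh function $u$ on $X$. On a compact manifold we use $\omega$-psh functions instead. The set is *locally complete pluripolar* if every point of $X$ has an open neighbourhood $U$ with $E\cap U=P(u)$ for some psh $u$ on $U$. The *pluripolar hull* $E^*$ is the intersection of all complete pluripolar sets containing $E$.

We admit the constant $-\infty$ in all these classes. Excluding it just restricts attention to pole sets with empty interior.

**Problem 1.** Is every locally complete pluripolar subset of a Stein space, or of a compact manifold, complete pluripolar?

**Problem 2.** A complete pluripolar set is a $G_\delta$ and equals its hull. Does the converse hold? (See [LP] and [W].)

### Best previous results

- Locally pluripolar sets are globally pluripolar. This is due to Josefson [J] in $\mathbb C^n$, Guedj and Zeriahi [GZ] on compact Kähler manifolds, and Vu [V] on compact complex manifolds. These theorems give only an inclusion $E\subset P(u)$.
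- Colţoiu [C] solved Problem 1 for **closed** subsets of Stein spaces.
- In one variable, every polar $G_\delta$ set is complete polar (Deny [De]).
- Zeriahi [Z, Proposition 2.1] proved that a pluripolar set $E=E^*$ in a pseudoconvex domain is complete pluripolar if it is both $G_\delta$ and **$F_\sigma$**.
- Chen and Ma [CM] characterized hulls in $\mathbb P^n$ by an extremal function, and proved that hulls of compact pluripolar sets are $F_\sigma$.

These topological hypotheses are restrictive. By Baire's theorem, a dense complete pluripolar proper subset of $\mathbb C^n$ is never $F_\sigma$. To my knowledge both problems have remained open, already in $\mathbb C^2$. Apart from [CM], I cite the literature from memory.

### New results

**Theorem A.** *Let $E$ be a locally complete pluripolar subset of a complex space $X$. Let $F\subset X$ be a closed set, possibly empty, disjoint from $E$.*

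1. *There is a quasi-psh function $\varphi\le0$ on $X$ with $P(\varphi)=E$ and $\varphi\ge-2$ on $F$.*
2. *If $X$ is Stein, there is a psh function $u$ on $X$ with $P(u)=E$ and $u\ge0$ on $F$.*
3. *If $(X,\omega)$ is a compact Hermitian manifold and $\varepsilon>0$, there is an $\omega$-psh function $u\le0$ with $P(u)=E$ and $u\ge-\varepsilon$ on $F$.*

**Theorem B.** *Let $X$ be a Stein manifold or a compact Hermitian manifold.*

1. *A set $E\subset X$ is complete pluripolar if and only if it is a $G_\delta$ and every compact $K\subset X\setminus E$ is disjoint from some complete pluripolar set containing $E$.*
2. *A countable union of complete pluripolar sets is complete pluripolar if and only if it is a $G_\delta$.*

The equality $E^*=E$ is the separation condition in B(1) for one-point sets $K$. Points do not suffice:

**Theorem C.** *There are a compact polar set $C\subset\mathbb R$ and a lower semicontinuous function $f:C\to[0,1]$ whose graph $E\subset\mathbb C^2$ has the following properties.*

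1. *$E$ is a pluripolar $G_\delta$ set, and every subset of $E$ equals its own hull in $\mathbb C^2$.*
2. *If an open set $\Omega$ meets $E$, and $u$ is psh on $\Omega$ with $u=-\infty$ on $E\cap\Omega$, then $P(u)$ contains a disc $\{t\}\times D$. In particular, $P(u)\ne E\cap\Omega$.*

*Consequently Problem 2 has a negative answer in every domain of $\mathbb C^n$, $n\ge2$.*

### Method and credit

Chen and Ma consider the largest value at a point $Z$ of a nonpositive $\omega$-psh function that is at most $-s$ on $E$. They show that it is bounded in $s$ exactly when it vanishes for all $s$, and exactly when $Z\notin E^*$. They then use continuous approximants to obtain compact level sets.

Lemma 1 extends the first step to a compact set in place of $Z$, and Lemma 3 uses continuous approximants as in the second. The main new ingredient is Proposition 4: finiteness on a compact set can be improved to a uniform bound without losing any poles.

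Lemma 3 is modelled on Le Cam's argument for uniform tightness of convergent sequences of measures. Patching local functions with bounded differences is standard and is used in [C]. Lemma 5 adapts an idea I remember from Davies's non-Prokhorov space [Da]. All these steps are proved below.

## 2. Uniform separation

Let $\mathcal P$ be either the class of nonpositive psh functions on an open ball $B\subset\mathbb C^N$, or the class of nonpositive $\omega$-psh functions on a compact Hermitian manifold. It is convex, contains $0$, and is closed under finite maxima and decreasing limits. For sets $K,E$ and $s>0$, put
$$
\sigma(K,s,E)=\sup\Big\{\inf_K v:\ v\in\mathcal P,\ v\le-s\text{ on }E\Big\},
$$
with the convention $\inf_\emptyset v=0$. For a point $K=\{Z\}$ in $\mathbb P^n$, this is the function of Chen and Ma. The next lemma extends [CM, Proposition 2.18 and Theorem 2.19], with the same proof.

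**Lemma 1.** *The following are equivalent.*

- (a) *$\sigma(K,s,E)$ is bounded below as a function of $s$.*
- (b) *$\sigma(K,s,E)=0$ for all $s>0$.*
- (c) *For every $\varepsilon>0$ there is $v\in\mathcal P$ with $v=-\infty$ on $E$ and $v\ge-\varepsilon$ on $K$.*

*Proof.* For $\lambda\ge1$, dividing competitors by $\lambda$ gives
$$0\ge\sigma(K,s,E)\ge\lambda^{-1}\sigma(K,\lambda s,E).$$
Thus (a) implies (b). Given (b), choose $v_j\in\mathcal P$ with $v_j\le-2^j$ on $E$ and $v_j\ge-\varepsilon$ on $K$. Then $\sum_{j\ge1}2^{-j}v_j$ satisfies (c). Clearly (c) implies (a). ∎

When these conditions hold, we say that $K$ is *separated from $E$*. Subsets of separated sets are separated. So are finite unions, by taking maxima in (c).

For the rest of this section we work on a ball $B$, where $\mathcal P$ is also closed under sums.

**Lemma 2.** *Let $v\not\equiv-\infty$ be psh on $B$, with $v\le-\varepsilon<0$. Then there are continuous real-valued $g_j\in\mathcal P$ decreasing to $v$.*

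*Proof.* Assume $B$ is the unit ball and put $r=|z|^2-1$. Choose $\delta_j\downarrow0$ so that
$$\{jr\le-\varepsilon\}\subset B_j:=\{|z|<1-\delta_j\}.$$
Let $v_j\le-\varepsilon$ be the standard mollification of $v$ at scale $\delta_j$, defined on $B_j$. Set $g_j=\max(v_j,jr)$ on $B_j$, and $g_j=jr$ on $B\setminus B_j$.

We have $g_j=jr$ on the open set $B\cap\{jr>-\varepsilon\}$, which together with $B_j$ covers $B$. So $g_j$ is continuous and belongs to $\mathcal P$.

On $B_j$ we have $g_{j+1}\le g_j$ because $v_{j+1}\le v_j$. On $B\setminus B_j$ we have $g_{j+1}\le\max(-\varepsilon,(j+1)r)\le jr=g_j$. Finally, $v_j\to v$ and $jr\to-\infty$ pointwise. ∎

**Lemma 3.** *Let $E\subset B$ and $A\subset K\subset B$, with $K$ compact. If $A$ and all compact subsets of $K\setminus A$ are separated from $E$, then so is $K$.*

*Proof.* We may assume $A\neq\emptyset$. Fix $\varepsilon>0$. Subtracting $\varepsilon$ from a function given by Lemma 1(c), we get a psh function $v\le-\varepsilon$ with $v=-\infty$ on $E$ and $v\ge-2\varepsilon$ on $A$. Take $g_j\downarrow v$ from Lemma 2, and put $g_0=0$.

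For $j\ge1$ the set
$$K_j=\{z\in K:g_j(z)\le-3\varepsilon\}$$
is compact. It misses $A$, since $g_j\ge v$. Hence there is $w_j\in\mathcal P$ with $w_j=-\infty$ on $E$ and $w_j\ge-\varepsilon$ on $K_j$. Define
$$
h_m=\max\{g_0+w_1,\ g_1+w_2,\ \dots,\ g_{m-1}+w_m,\ g_m\}\in\mathcal P .
$$
Both $g_m+w_{m+1}$ and $g_{m+1}$ are at most $g_m$. Therefore $h_{m+1}\le h_m$, and $h=\lim h_m$ belongs to $\mathcal P$. Moreover,
$$h\ge v,\qquad h\ge g_{j-1}+w_j\quad(j\ge1).$$

On $E$ we have $h_m=g_m$, so $h=v=-\infty$ there.

Now let $z\in K$. If $z$ lies in no $K_j$, then $h(z)\ge v(z)\ge-3\varepsilon$. Otherwise, let $j$ be the first index with $z\in K_j$. Then $g_{j-1}(z)>-3\varepsilon$ and $w_j(z)\ge-\varepsilon$, so $h(z)\ge-4\varepsilon$.

Thus $h\ge-4\varepsilon$ on $K$, and $\varepsilon$ was arbitrary. ∎

A psh function that is finite on a compact set need not be bounded there. The next result overcomes this.

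**Proposition 4.** *Let $u\le0$ be psh on $B$. Every compact set $K\subset B\setminus P(u)$ is separated from $P(u)$.*

*Proof.* In this proof, "separated" means separated from $P(u)$. Each set $\{u\ge-m\}$ is closed in $B$ by upper semicontinuity, and is separated by Lemma 1(a).

Let $O$ be the set of points of $K$ that have a separated relative neighbourhood in $K$. Then $O$ is relatively open. Every compact subset of $O$ is separated, by a finite covering. It suffices to show that $R=K\setminus O$ is empty.

Suppose not. The compact set $R$ is covered by the closed sets $\{u\ge-m\}$. By Baire's theorem there are $a\in R$, a closed ball $Q$ of positive radius centred at $a$, and an integer $m$, such that $R\cap Q\subset\{u\ge-m\}$.

So $R\cap Q$ is separated. Every compact subset of $(K\cap Q)\setminus R$ lies in $O$, and is separated too. By Lemma 3, $K\cap Q$ is separated. Hence $a\in O$, a contradiction. ∎

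## 3. Proof of Theorem A

Choose open sets $V_i\Subset W_i\Subset U_i$ in $X$ such that:

- the $V_i$ cover $X$, and the family $(W_i)$ is locally finite;
- $U_i$ is identified with a closed analytic subset of a ball $B_i\subset\mathbb C^{N_i}$;
- there is a psh function $u_i\le0$ on $B_i$ with $E\cap U_i=P(u_i)\cap U_i$.

This is possible by paracompactness, after shrinking charts and subtracting constants. We first replace the $u_i$ by functions whose differences are bounded off $E$.

**Step 1: a common exhaustion of $X\setminus E$.** We construct closed sets $F=F_1\subset F_2\subset\cdots$ of $X$, all disjoint from $E$.

Suppose $F_m$ is given. The compact set $F_m\cap\overline W_i$ misses $P(u_i)$. Proposition 4 gives a psh function $h_{i,m}\le0$ on $B_i$ with
$$h_{i,m}=-\infty\text{ on }P(u_i),\qquad h_{i,m}\ge-2^{-m}\text{ on }F_m\cap\overline W_i.$$
Put
$$
F_{m+1}=F_m\cup\bigcup_i\big\{x\in\overline W_i:\ h_{i,m}(x)\ge-1\ \text{ or }\ u_i(x)\ge-m\big\}.
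$$
This set misses $E$. It is closed by upper semicontinuity and local finiteness. The conditions $u_i\ge-m$ ensure that $\bigcup_mF_m=X\setminus E$.

Let $\nu(x)$ be the number of indices $m\ge1$ with $x\notin F_m$. Then $\nu=\infty$ exactly on $E$, and $\nu=0$ on $F$.

**Step 2: comparable local functions.** Define
$$\psi_i=\sum_{m\ge1}\max(h_{i,m},-1).$$
This is psh on $B_i$, as a decreasing limit of psh functions.

Let $x\in W_i$ with $\nu(x)=k<\infty$. All terms of the series lie in $[-1,0]$. If $m\le k-1$, then $x\notin F_{m+1}$, so the $m$-th term equals $-1$. If $m\ge k+1$, then $x\in F_m$, so the $m$-th term is at least $-2^{-m}$. At points of $E\cap W_i$, every term equals $-1$. Hence
$$
-\nu-1\le\psi_i\le-\nu+1\qquad\text{on }W_i. \tag{1}
$$
In particular, $\psi_i\le\psi_j+2$ on $W_i\cap W_j$.

**Step 3: patching.** Choose smooth functions $\theta_i:X\to[0,3]$ with compact support in $W_i$ and with $\theta_i=3$ on $V_i$. Set
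$$\varphi(x)=\max\{\psi_i(x)+\theta_i(x):\ i\text{ such that }x\in W_i\}-4.$$
Since the $V_i$ cover $X$, (1) gives $-\nu-2\le\varphi\le-\nu$. Thus $\varphi\le0$, $P(\varphi)=E$, and $\varphi\ge-2$ on $F$.

Fix $x_0\in X$, choose $j$ with $x_0\in V_j$, and let $I_0$ be the finite set $\{i:x_0\in W_i\}$. By local finiteness, $x_0$ has a neighbourhood $G\subset V_j$ that lies in $W_i$ for all $i\in I_0$ and misses $\operatorname{supp}\theta_i$ for all $i\notin I_0$. For $i\notin I_0$ we have, on $G\cap W_i$,
$$\psi_i+\theta_i=\psi_i\le\psi_j+2\le\psi_j+\theta_j.$$
Therefore
$$
\varphi=\max_{i\in I_0}(\psi_i+\theta_i)-4\qquad\text{on }G. \tag{2}
$$
In a local embedding, choose $M$ so large that $M|z|^2+\theta_i$ is psh near $x_0$ for all $i\in I_0$. By (2), $\varphi+M|z|^2$ is psh near $x_0$. This proves part 1.

**Step 4: the Stein case.** A Stein space has a smooth strictly psh exhaustion function $\rho\ge0$ [N]. By compactness and local finiteness, there are constants $M_k>0$ such that $M_k\rho+\theta_i$ is psh on $\{\rho<k+1\}$ for every $i$.

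Choose a smooth convex increasing function $\chi\ge2$ with $\chi'(k-1)\ge M_k$ for all integers $k\ge0$. On $\{k-1<\rho<k+1\}$,
$$\chi(\rho)+\theta_i=\big(\chi(\rho)-M_k\rho\big)+\big(M_k\rho+\theta_i\big)$$
is a sum of psh functions. So every $\chi(\rho)+\theta_i$ is psh on $X$. By (2), $u=\varphi+\chi(\rho)$ is psh. It satisfies part 2.

**Step 5: the compact case.** Here the cover is finite. Choose $M\ge2/\varepsilon$ with $dd^c\theta_i\ge-M\omega$ for all $i$. By (2), $u=\varphi/M$ is locally a finite maximum of $\omega$-psh functions, hence is $\omega$-psh. It satisfies part 3. ∎

## 4. Proof of Theorem B

Necessity in both parts is clear, since $P(u)=\bigcap_m\{u<-m\}$. Sufficiency in both parts follows from this claim.

*Claim. Let $E$ be a $G_\delta$. Suppose that for every compact $K\subset X\setminus E$, the set $E$ is covered by countably many complete pluripolar sets disjoint from $K$. Then $E$ is complete pluripolar.*

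Let $B$ be a coordinate ball that is relatively compact in a chart. The trace on $B$ of any complete pluripolar subset of $X$ is the pole set of a nonpositive psh function on $B$. To see this, add a multiple of $|z|^2$ to a defining function and subtract a constant.

Let $K\subset B\setminus E$ be compact, and let $E_1,E_2,\dots$ be a cover as in the claim. Given $\varepsilon>0$, Proposition 4 yields psh functions $v_k\le0$ on $B$ with $v_k=-\infty$ on $E_k\cap B$ and $v_k\ge-\varepsilon2^{-k}$ on $K$. Their sum shows that $K$ is separated from $E\cap B$.

Since $E$ is a $G_\delta$, the set $B\setminus E$ is an increasing union of compact sets $K_j$. Choose psh functions $w_j\le0$ on $B$ with $w_j=-\infty$ on $E\cap B$ and $w_j\ge-2^{-j}$ on $K_j$. The psh function $\sum_j\max(w_j,-1)$ has pole set exactly $E\cap B$.

So $E$ is locally complete pluripolar, and Theorem A proves the claim. ∎

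Together with Lemma 1 and Theorem A(3), this gives a counterpart to Chen and Ma's description of hulls.

**Corollary.** *A subset $E$ of a compact Hermitian manifold is complete pluripolar if and only if it is a $G_\delta$ and $\sigma(K,s,E)=0$ for all $s>0$ and all compact $K$ disjoint from $E$.*

## 5. Proof of Theorem C

### Construction

Every Cantor set $A\subset\mathbb R$ has a partition into Cantor sets $A_0,A_1,A_2,\dots$ such that:

- **(S1)** every piece has diameter at most $\frac12\operatorname{diam}A$;
- **(S2)** $A_n$ is relatively open in $A$ for $n\ge1$;
- **(S3)** every neighbourhood of a point of $A_0$ contains some $A_n$ with $n\ge1$.

To obtain one, split $A$ into finitely many nonempty clopen sets satisfying (S1). Identify one of them homeomorphically with $\{0,1,2\}^{\mathbb N}$, and let $A_0=\{0,1\}^{\mathbb N}$. The rest of that piece is the disjoint union of the cylinders with initial word $b2$, where $b$ runs over the finite words in $0$ and $1$. List these cylinders and the other clopen pieces as $A_1,A_2,\dots$.

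Fix a Cantor set $C\subset\mathbb R$ of logarithmic capacity zero. For finite words $\alpha$ in the nonnegative integers, define Cantor sets $C_\alpha$ and closed intervals $I_\alpha$ recursively:

- $C_\emptyset=C$ and $I_\emptyset=[0,1]$;
- $(C_{\alpha n})_{n\ge0}$ is a partition of $C_\alpha$ as above;
- $I_{\alpha0}$ is the left half of $I_\alpha$, and $I_{\alpha n}$ is the right half for every $n\ge1$.

Each $t\in C$ has a unique *address* $a=(a_1,a_2,\dots)$ with $t\in C_{a|k}$ for all $k$, where $a|k=a_1\dots a_k$. By compactness, every sequence is an address. Let $f(t)$ be the unique point of $\bigcap_kI_{a|k}$.

Let $E$ be the graph of $f$. Write $E_\alpha\subset C_\alpha\times I_\alpha$ for the part of $E$ over $C_\alpha$.

### The graph is a $G_\delta$

Let $t$ have address $a$, and fix $k$. By (S2), $t$ has a neighbourhood $G$ in $C$ such that $G\cap C_{a|(j-1)}\subset C_{a|j}$ whenever $j\le k$ and $a_j\ne0$.

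Let $t'\in G$ have address $a'$. If $a'|k=a|k$, then $f(t')\ge f(t)-2^{-k}$. Otherwise, at the first index $j\le k$ where the addresses differ, we must have $a_j=0$ and $a_j'\neq0$. Then $f(t')\ge f(t)$. So $f$ is lower semicontinuous.

The complement of $E$ in $C\times\mathbb R$ is the union of the relatively open set $\{y<f(t)\}$ and the closed sets $\{y\ge f(t)+1/m\}$, $m\ge1$. It is therefore $F_\sigma$. As $C\times\mathbb R$ is closed in $\mathbb C^2$, the set $E$ is a $G_\delta$ in $\mathbb C^2$.

### Every subset of the graph equals its hull

We use Evans's theorem [R, §5.5]: a nonempty compact polar set carries a probability measure $\mu$ whose potential $p_\mu(t)=\int\log|t-\tau|\,d\mu(\tau)$ is $-\infty$ exactly on that set. Applied to $C$, it shows that $E$ is pluripolar.

Let $S\subset E$ and $(t_0,w_0)\in\mathbb C^2\setminus S$. Write $C\setminus\{t_0\}$ as a countable union of nonempty compact sets, with Evans measures $\mu_j$. Choose $c_j>0$ with $\sum c_j=1$ and $\sum c_j|p_{\mu_j}(t_0)|<\infty$. For $\mu=\sum c_j\mu_j$, the potential $p_\mu$ is $-\infty$ on $C\setminus\{t_0\}$ and finite at $t_0$. Put
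$$
u(t,w)=\begin{cases}p_\mu(t)&\text{if $S$ has no point over }t_0,\\[2pt] \tfrac12\big(p_\mu(t)+\log|w-f(t_0)|\big)&\text{otherwise.}\end{cases} \tag{3}
$$
Then $u$ is psh, $u=-\infty$ on $S$, and $u(t_0,w_0)>-\infty$. This proves part 1.

### Neighbourhoods of the graph contain long segments

Compactness of $I_{\beta0}$ and (S3) give the following fact, for every open $U\subset\mathbb C^2$ and every word $\beta$.

**(T)** If $\{t\}\times I_{\beta0}\subset U$ for some $t\in C_{\beta0}$, then $C_{\beta n}\times I_{\beta0}\subset U$ for some $n\ge1$.

**Lemma 5.** *Every open set $U\supset E_\alpha$ contains $\{t\}\times I_\alpha$ for some $t\in C_\alpha$.*

*Proof.* Call a word $\beta$ *bad* if no $t\in C_\beta$ satisfies $\{t\}\times I_\beta\subset U$.

Every bad word $\beta$ has a bad one-letter extension. Indeed, if $\beta0$ is not bad, (T) gives $n\ge1$ with $C_{\beta n}\times I_{\beta0}\subset U$. Since $I_\beta=I_{\beta0}\cup I_{\beta n}$ and $\beta$ is bad, $\beta n$ must be bad.

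Suppose $\alpha$ is bad. Then there is an infinite sequence $a$ extending $\alpha$ with $a|k$ bad for all large $k$. Let $t$ have address $a$. Then $(t,f(t))\in E_\alpha\subset U$, and the intervals $I_{a|k}$ shrink to $f(t)$. So $\{t\}\times I_{a|k}\subset U$ for large $k$, a contradiction. ∎

### Proof of part 2

Choose a bidisc $D'\times D\Subset\Omega$ centred at a point of $E$. After subtracting a constant, $u\le0$ on it. By (S1) there is a word $\alpha_1$ with $C_{\alpha_1}\times I_{\alpha_1}\subset D'\times D$. Fix a closed disc $\Delta\subset D\setminus\mathbb R$ of positive radius.

For a nondegenerate compact real interval $I\subset D$, let $c(I)>0$ be the minimum on $\Delta$ of the harmonic measure of $I$ in $D\setminus I$. By the two-constants theorem, every subharmonic $v\le0$ on $D$ satisfies
$$
v\le-s\text{ on }I\quad\Longrightarrow\quad v\le-c(I)s\text{ on }\Delta. \tag{4}
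$$

Suppose $\alpha_k$ has been chosen, and put $I=I_{\alpha_k0}$. The open set
$$U=\{(t,w)\in D'\times D:\ u(t,w)<-k/c(I)\}$$
contains $E_{\alpha_k0}$. Lemma 5 and (T) give $n\ge1$ with $C_{\alpha_kn}\times I\subset U$. Put $\alpha_{k+1}=\alpha_kn$. Applying (4) on each vertical disc gives
$$u\le-k\quad\text{on }C_{\alpha_{k+1}}\times\Delta.$$

The nested compact sets $C_{\alpha_k}$ have a common point $t$. Then $u(t,\cdot)=-\infty$ on $\Delta$, and hence on all of $D$. This proves part 2.

Finally, for $n>2$ take $E\times\{0\}\subset\mathbb C^2\times\mathbb C^{n-2}$. The functions (3) and $\log|(z_3,\dots,z_n)|$ show that it equals its hull. Restriction to $\mathbb C^2\times\{0\}$ shows that it is not complete pluripolar in any open set containing it. The example is bounded, so a dilation and a translation place it in any given domain. It equals its hull there too, since psh functions on $\mathbb C^n$ restrict to the domain. ∎

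## 6. The example in the projective plane

Embed $\mathbb C^2$ in $\mathbb P^2$ by $(t,w)\mapsto[1:t:w]$. Let $\omega=dd^c\log|Z|$ and $q=[0:0:1]$.

**Proposition 6.** *The hull of $E$ in $\mathbb P^2$ is $E\cup\{q\}$.*

*Proof.* Let an $\omega$-psh function be $-\infty$ on $E$. By Theorem C it is $-\infty$ on a vertical disc, hence on the projective line containing that disc. Every such line passes through $q$.

The functions (3) are bounded above by $\log^+|(t,w)|+O(1)$. They therefore correspond to $\omega$-psh functions, which exclude every point of $\mathbb C^2\setminus E$ from the hull. If $\mu$ is an Evans measure of $C$, the function
$$\int\log|Z_1-\tau Z_0|\,d\mu(\tau)-\log|Z|$$
excludes every point at infinity other than $q$. ∎

Thus $E\cup\{q\}$ is a $G_\delta$ equal to its own hull, and Problem 2 also fails in $\mathbb P^2$. As a by-product, we answer the question raised after Proposition 2.14 of [CM].

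**Corollary 7.** *There are $s>0$ and an increasing sequence of sets $A_j\subset\mathbb P^2$ such that $\sigma(\{q\},s,A_j)$ does not converge to $\sigma(\{q\},s,\bigcup_jA_j)$.*

*Proof.* By Proposition 6 and Lemma 1, we can fix $s$ so that the monotone set function $\gamma(A)=-\sigma(\{q\},s,A)$ satisfies $\gamma(E)>0$. By [CM, Proposition 2.14], $\gamma$ is continuous along decreasing sequences of compact sets. If it were also continuous along all increasing sequences, Choquet's capacitability theorem would give a compact subset $K$ of the Borel set $E$ with $\gamma(K)>0$.

But $K$ equals its hull in $\mathbb C^2$ by Theorem C(1). By Zeriahi's theorem it is complete pluripolar in $\mathbb C^2$. Being compact, it is then locally complete pluripolar in $\mathbb P^2$. Theorem A(3) with $F=\{q\}$ gives $\gamma(K)=0$, a contradiction. ∎
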